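# Complete devil's staircase in a Josephson junction ladder with long-range screening

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground states of a Josephson junction ladder, keeping both the sinusoidal current–phase relation and the whole Biot–Savart inductance matrix. The results hold for any anisotropy at small but nonzero penetration depth. For $J_y\ge2J_x$ they also hold at large penetration depth and, if the wires are thin enough, at every penetration depth. We prove that the vortices are evenly spaced and that their density is a complete devil's staircase. The step at $p/q$ has width of order $q^{-4}$, and the fields with incommensurate ground states form a set of Hausdorff dimension $1/2$. At small penetration depth $\lambda_\perp$ we obtain every width with relative error $O(\lambda_\perp^3)$, uniformly in $q$. In that regime we also show that the convexity inequality on which Aubry's theory rests is violated.

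## I. Introduction

The currents in a Josephson junction array induce magnetic fields that couple distant cells [1]. In a ladder this coupling decays as the inverse cube of the distance. However weak, it therefore matters for the commensurate phases of long period.

The ladder without screening was studied by Mazo, Falo and Floría [2], who related it to convex models of Frenkel–Kontorova type, and by Denniston and Tang [3]. Both groups found that the vortex density $\omega$ is a devil's staircase as a function of the applied flux.

Mazo and Ciria [4] added the induced fields and found numerically that the staircase survives. For the whole inductance matrix, by comparing the energies of selected configurations, they concluded that the steps keep a nonzero width as $\lambda_\perp\to0$. They left open whether the screened ladder is equivalent to a convex model. Giles and Kusmartsev [5] later obtained a complete staircase for linearized junctions with a local approximation to the induced flux.

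Linearization gives a lattice gas with pair interactions, and for convex pair interactions the theory is complete. It provides the ground states [6], the step widths [7] and, for power laws, the fractal dimension [8]. Shi and Xue [9] give a recent account and treat some quantum perturbations at bounded denominators. Certain nonconvex pair interactions are treated in [10]. None of this applies to the nonlinear ladder. Its many-body interactions have infinite range and, at any fixed $\lambda_\perp>0$, exceed the widths of all but finitely many steps.

In this paper we prove the staircase for the model of [4], for all denominators at once. The obstacle is that the magnetic moment of a vortex depends on its neighbours. Two vortex jumps at distance $r$ then have an interaction of order $r^{-3}$ that can have the wrong sign, whereas convexity supplies only $r^{-5}$. We overcome this by using only jumps whose surroundings are nearly mirror symmetric, since these almost conserve the moment. The comparison of a configuration with its translates is borrowed from Aubry's theory [11], and the mirror symmetry is familiar from the combinatorics of Sturmian words [12].

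Section II reduces the ladder to a lattice gas. Section III states and proves the results, and Section IV discusses their scope. The estimates on the inductance matrix and on vortex jumps are proved in two appendices.

## II. Description of the model and the method

### A. The hamiltonian

The lattice spacing is 1. Rungs are labelled by $i\in\mathbb Z$ and cells by $x\in\mathbb Z+\frac12$. Let $2\pi s_l\in(-\pi,\pi]$ be the gauge invariant phase on link $l$, with the horizontal links oriented along the circulation of their cell. In units of the flux quantum, let $f\in[0,1]$ be the applied flux and $b_x$ the induced flux. The integer vorticity $n_x$ is defined by
$$b_x=n_x-f-(\operatorname{curl}s)_x .$$
Up to a constant, the hamiltonian of [4] in units of $16\pi^3\lambda_\perp J_x$ is
$$H=\tfrac12\langle b,\Lambda^{-1}b\rangle+\sum_l\frac{1-\cos2\pi s_l}{4\pi^2\varepsilon_l}.\tag{1}$$
Here $\varepsilon_l$ equals $\varepsilon_h=4\pi\lambda_\perp$ on horizontal links and $\varepsilon_v=\varepsilon_h/\kappa$ on rungs, with $\kappa=J_y/J_x$.

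The matrix $\Lambda$ has diagonal $\Lambda_0$ and off-diagonal entries $-m_{|x-y|}$ (Appendix A). We allow any wire radius $r_w\le0.1$; the value in [4] is $0.005$. A *ground state of period $N$* minimizes the energy per period among all $N$-periodic $(s,n)$.

We consider two regimes, each with a small parameter $\eta$ and a strength $\chi\ge\eta$ of the long-range interaction.

- **(I)** $r_w$ is fixed, $\eta=\max(\varepsilon_h,\varepsilon_v)^3$ and $\chi=1$.
- **(II)** $\kappa\ge2$ is fixed and $\eta=\chi=1/(\Lambda_0+\varepsilon_h)$.

Since $\Lambda_0\sim8\ln(1/r_w)$, in (II) $\eta$ is small if either $\lambda_\perp$ is large or the wires are thin. In (II) we divide $\Lambda,\varepsilon_h,\varepsilon_v$ by $\Lambda_0+\varepsilon_h$, which only rescales $H$. Positive constants $c,C$ depend only on the quantity held fixed. We assume throughout that $\eta$ is small, and write $\langle x\rangle=1+|x|$.

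### B. Reduction to a lattice gas

**Lemma 1.** *For large $N$, every ground state has $n_x\in\{0,1\}$ and $|s_l|\le\frac14-c$.*

*Proof.* Let $j=\Lambda^{-1}b$ be the mesh currents. Stationarity gives $\sin2\pi s_l=2\pi\varepsilon_lI_l$. Here $I_l=j_x$ on the horizontal links of cell $x$, and on a rung $I_l$ is the difference of the adjacent mesh currents.

Changing $b_x$ periodically by $\beta$ changes the magnetic energy by $\beta j_x+\frac12\gamma_N\beta^2$, where $\gamma_N=\sum_k(\Lambda^{-1})_{x,x+kN}$. By Appendix A, $\|b\|_\infty\le\frac32\Lambda_0\|j\|_\infty$, and $\Lambda_0\gamma_N\le31/24$ for large $N$.

(I) Changing $n_x$ by $\pm1$ at fixed phases gives $|j_x|\le\gamma_N/2$, so $|b_x|\le31/32$. Setting one phase $s_l$ to zero gains at least $cs_l^2/\varepsilon_l$ and costs at most $C|s_l|$. Hence $|s_l|\le C\varepsilon_l$ and $|n_x-f|<1$.

(II) Let $v\in[-\frac12,\frac12]$ be the sum, modulo 1, of the two horizontal phases of a cell. At fixed $v$ their cosines add up to at most $2|\cos\pi v|$. For $|v|<\frac12$, equality requires both phases to be $v/2$.

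Vary a rung phase $s$ and compensate in the two adjacent cells so that $b$ is unchanged. The function
$$\phi(t)=-2|\cos\pi(v+t)|-2|\cos\pi(v'-t)|-\kappa\cos2\pi(s-t)$$
must be minimal at $t=0$. Therefore
$$0\le\phi(t)+\phi(-t)-2\phi(0)\le4|\cos\pi v|-4|\sin\pi v|\sin\pi t+Ct^2 .$$
A small fixed $t$ gives $v_*:=\max|v|\le\frac12-c$.

Next, $\phi'(0)=0$ and $\phi''(0)\ge0$ read
$$\kappa\sin2\pi s=\sin\pi v-\sin\pi v',\qquad \kappa\cos2\pi s\ge-\tfrac12(\cos\pi v+\cos\pi v').$$
If $\cos2\pi s\le0$, squaring and adding would give $\kappa^2<4$. Thus $|s|<\frac14$, and the first relation gives $|s|\le v_*/2$.

The largest $|j_x|$ occurs in a cell with $|v|=v_*$. There, reverse both horizontal phases and change $n_x$ by $-\operatorname{sign}v$. The Josephson energy is unchanged and $|\beta|=1-2v_*$, so $\|j\|_\infty\le(1-2v_*)\gamma_N/2$. Hence in every cell
$$|n_x-f|\le\tfrac{31}{32}(1-2v_*)+2v_*<1.\qquad\square$$

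Choose a smooth odd function $\sigma$ with $1\le\sigma'\le C$ and $|\sigma''|\le C$. It should equal $\arcsin(2\pi z)/2\pi$ on the range of Lemma 1, and not exceed it for larger $z$. In (1), replace $(1-\cos2\pi s)/4\pi^2$ by the convex function $\int_0^s\sigma^{-1}$, with $s\in\mathbb R$. This lowers no energy and leaves that of the ground states unchanged. Hence the vorticity of a ground state minimizes $E(n)$, the minimum of the modified energy over $s$.

The function $E$ is defined for real $n_x\in[0,1]$. Its gradient is the solution $j(n)$ of
$$n_x-f=(\Lambda j)_x+2\sigma(\varepsilon_hj_x)+\sum_\pm\sigma\big(\varepsilon_v(j_x-j_{x\pm1})\big).\tag{2}$$
The Jacobian $A$ of the right side is symmetric, with bounded diagonal, nonpositive off-diagonal entries and row sums at least $c$. A damped iteration of (2) is therefore a contraction in $\ell^\infty$, and (2) has a unique bounded solution for every $n$, periodic or not.

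We expand $\Gamma=A^{-1}=\partial j/\partial n$ differently in the two regimes.

In (I), let $\tilde\Lambda$ be $\Lambda$ with $\Lambda_0$ increased by $2\varepsilon_h+2\varepsilon_v$ and $m_1$ increased by $\varepsilon_v$. Let $\Lambda_{\rm eff}$ be its row sum, and put
$$G_{x-y}=(\tilde\Lambda^{-1})_{xy},\qquad K_r=G_{r+1}-2G_r+G_{r-1}.$$
Appendix A shows that $cr^{-5}\le K_r\le Cr^{-5}$ for $r\ge1$. We have $A=\tilde\Lambda+B$, where $B$ is tridiagonal and both $B$ and $\partial B/\partial j$ are $O(\eta)$.

In (II), write $A=T-V$, where $T$ is the tridiagonal part. Then $V_{xy}=O(\eta\langle x-y\rangle^{-3})$, and $T^{-1}$ decays exponentially (Appendix A). Thus
$$\Gamma=\sum_{\mu\ge0}G(-BG)^\mu\quad\text{(I)},\qquad\Gamma=\sum_{\mu\ge0}T^{-1}(VT^{-1})^\mu\quad\text{(II)}.\tag{3}$$
The convolution of $\langle x\rangle^{-3}$ with itself is $O(\langle x\rangle^{-3})$, so in both cases
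$$|\Gamma_{xy}|\le C\langle x-y\rangle^{-3}.\tag{4}$$

The cost of a change in finitely many cells is the path independent integral of $\sum_xj_x\,dn_x$. We shall use the following *periodic rule*. If a finite change is repeated with period $N$, the change of energy per period equals the cost of one copy when all copies to its left have been made. To see this, make $M$ consecutive copies, either simultaneously or from left to right, divide by $M$ and use (4).

### C. Flips

For a vortex pattern define integer heights by $h_{i+1}-h_i=n_{i+1/2}$. A *flip* at $i$ raises $h_i$ by one and turns $(n_{i-1/2},n_{i+1/2})=(0,1)$ into $(1,0)$. It adds to $n$ the vector $d_i=\delta_{i-1/2}-\delta_{i+1/2}$. Its cost and its interaction with a flip at $k$ are
$$F_i(n)=\int_0^1\langle d_i,j(n+\tau d_i)\rangle\,d\tau,\qquad D_{ik}=F_i(n+d_k)-F_i(n)=D_{ki}.$$
We say that the flip has *radius* $a\ge1$ if $n_{i+x}=n_{i-x}$ for $1<x<a-1$. In the next two lemmas, the cells not involved in a flip may take any values in $[0,1]$.

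**Lemma 2.** *For a flip of infinite radius, $F_i=0$ and $\xi=j(n+d_i)-j(n)$ is odd about $i$. Its moment $Q=\sum_x(i-x)\xi_x$ lies in $[c,C]$. In (I), $Q=(1+O(\eta))/\Lambda_{\rm eff}$.*

*Proof.* Reflection about $i$ exchanges $n+\tau d_i$ and $n+(1-\tau)d_i$, which gives the first sentence. By (2), $\bar A\xi=d_i$, where $\bar A$ is an average of Jacobians. On $x<i$ this system has matrix $\bar A_{xy}-\bar A_{x,2i-y}$. Its row sums are at least $c$, and its off-diagonal entries are nonpositive because $m_r$ decreases. The maximum principle gives $\xi_x\ge0$ for $x<i$. The row $x=i-\frac12$ then gives $\xi_{i-1/2}\ge c$. The remaining claims follow from (3) and (4). $\square$

**Lemma 3.** *There are constants $0<z_1<z_2<1$ such that two flips at distance $r\ge2$, with radii $a$ and $a'$, satisfy $-D_{ik}=P+R$, where*
$$c\,\psi_r\le P\le C(z_2^r+\chi r^{-5}),\qquad\psi_r:=z_1^r+\chi r^{-5},\tag{5}$$
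$$|R|\le C\eta\left[r^{-4}(a^{-2}+a'^{-2})+r^{-3}a^{-2}a'^{-2}\right].\tag{6}$$
*In (I), $P=(1+O(\eta))K_r$.*

The proof is in Appendix B.

## III. Results: ground state phase diagram and step widths

The evenly spaced pattern $n^{\omega,\theta}$ is the one with heights $h_i=\lfloor i\omega+\theta\rfloor$.

**Theorem.** *In either regime there is $\eta_0>0$ such that, for $\eta\le\eta_0$, there is a continuous nondecreasing function $\omega(f)$ from $[0,1]$ onto $[0,1]$ with the following properties.*

*(a) For large $N$, the vortex pattern of every ground state of period $N$ is evenly spaced. Its density tends to $\omega(f)$ as $N\to\infty$.*

*(b) For every reduced fraction $0<p/q<1$, the step $\omega(f)=p/q$ has a width $\Delta(p/q)$ with*
$$c\,(e^{-Cq}+\chi q^{-4})\le\Delta(p/q)\le C\,(e^{-cq}+\chi q^{-4}).$$

*(c) The set of $f$ with irrational $\omega(f)$ has Hausdorff dimension $1/2$. In particular, the staircase is complete.*

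*(d) In regime (I), uniformly in $p/q$,*
$$\Delta(p/q)=(1+O(\eta))\,\Lambda_{\rm eff}\,q\sum_{k\ge1}kK_{kq}.$$

The sum in (d) is the classical width formula [7] for the pair potential $G$. The new assertion is that the nonlinearity changes it by a uniformly small *relative* amount. The usual arguments require $D_{ik}\le0$ for all flips, and this is false.

**Proposition.** *In regime (I), for every sufficiently small $\eta>0$ and every $f$, there are vortex patterns with $D_{ik}>0$ at arbitrarily large distances.*

The proposition is proved in Appendix B. For the theorem, we suppose that a ground state is not evenly spaced. It then contains defects of both signs (part A), some opposite pair of which is well isolated (part B). Removing that pair lowers the energy (part C). Parts D and E compute the staircase.

### A. Defects

Call a periodic pattern *balanced* if, for each $r$, the window sums $h_{i+r}-h_i$ differ by at most one. A balanced pattern of density $\omega$ has $|h_{i+r}-h_i-r\omega|<1$. It is therefore evenly spaced, with $\theta=\max_i(h_i-i\omega)$.

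Suppose that a ground state $h$ is not balanced, and let $q\ge2$ be the smallest length at which balance fails. The sums of length $q$ take three consecutive values $p-1,p,p+1$. For $r<q$ the sums lie in a set $\{c_r,c_r+1\}$, and necessarily $c_r+c_{q-r}=p-1$.

Close a window of length $q$ and sum $p$ into a ring. Every arc of length $r$ has sum $c_r$ or $c_r+1$, because either it or its complement is a window. Averaging gives $c_r\le rp/q\le c_r+1$. If $p/q$ had a smaller denominator $r$, one of these would be an equality. Then all sums of length $q$ would be $\ge p$, or all would be $\le p$. So $p/q$ is reduced, and $h$ belongs to
$$X=\{h:\ |\zeta_i-\zeta_k|<1\text{ whenever }|i-k|<q\},\qquad\zeta_i=h_i-ip/q.$$
The class $X$ is closed under translations and under pointwise maxima and minima. We need four more facts.

**(i)** *A flip within $X$ has radius $q$.* If $h$ and $h+1_i$ belong to $X$, then $h_{i+k}=h_i+\lceil kp/q\rceil$ for $0<|k|<q$. Hence $h_{i+k}+h_{i-k}=2h_i+1$ in that range.

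**(ii)** *If $h\le g$ in $X$ differ at finitely many sites, they are joined by upward flips within $X$.* Among the sites with $h_i<g_i$, take one with the least $\zeta_i$, and let $0<|k-i|<q$. If $h_k<g_k$, then $\zeta_k>\zeta_i$ by this choice, equality being impossible. If $h_k=g_k$, the same inequality follows from $g\in X$. So $h+1_i\in X$, and we iterate.

Put $u_i=h_{i+q}-h_i-p\in\{0,\pm1\}$, and call $i$ a *defect* if $u_i\ne0$. The sequence $h+u$ is a translate of $h$.

**(iii)** *Opposite defects are at least $q$ apart.* Otherwise $h$ and $h+u$ could not both lie in $X$.

The values of $\zeta$ on $[i,i+q-1]$ are $q$ consecutive multiples of $1/q$. If $t_i$ is the largest, then $h_k=\lfloor kp/q+t_i\rfloor$ on this window, and $t_{i+1}-t_i=u_i/q$. Moreover $\zeta_{i+q}=t_{i+1}$ if $u_i=1$, and $\zeta_i=t_i$ if $u_i=-1$.

**(iv)** *For one of the two signs, all defects of that sign are at least $q/2$ apart.* By the last relations, consecutive defects $i<k$ of common sign $\pm$ satisfy $(k-i)p\equiv\mp1\pmod q$. The least positive solutions of these two congruences add up to $q$.

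Finally, by Lemma 3 there is a constant $\delta>0$ such that, whenever $a,a'\ge q$,
$$|R|\le\tfrac12P\ \text{ if }r\le\delta q^2,\qquad|R|\le C\eta q^{-2}(r^{-4}+r^{-3}a^{-2})\ \text{ for all }r.\tag{7}$$

### B. An isolated pair of opposite defects

Call consecutive defects $\alpha<\beta$ with $u_\alpha=1$ and $u_\beta=-1$ a *peak*. Both signs occur, so there are $\nu\ge1$ peaks per period. The *adverse* defects of a peak are the negative ones to the left of $\alpha$ and the positive ones to the right of $\beta$. We denote their distances from $[\alpha,\beta]$ by $\rho$.

Write $u=u^+-u^-$. Since $h$ and $h+u$ both minimize $E$,
$$0\le[E(h+u^+)-E(h)]-[E(h+u)-E(h-u^-)].\tag{8}$$
Group the defects into maximal runs of equal sign. By (iii), no constraint defining $X$ involves two runs. Starting from $h-u^-$, we can therefore raise each run by flips within $X$, using (ii), whatever the state of the other runs.

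By the periodic rule, the right side of (8) is then $\sum D_{ik}$. Here $i$ ranges over the positive defects of one period and $k$ over all negative defects. By (i), both flips in every term have radius $q$. So (7) gives
$$\sum_{i,k}\psi_{|i-k|}\le C\eta q^{-4}\sum_{|i-k|>\delta q^2}|i-k|^{-3}.$$

Each pair $(i,k)$ straddles a change of sign. By (iii) and (iv), at most $C\nu r^2/q$ pairs have distance at most $r$. Summing over dyadic ranges bounds the right side by $C\nu\eta q^{-7}$. A pair consists of an end of a peak and one of its adverse defects in at most two ways. Hence some peak satisfies
$$\sum_{\rm adverse}\psi_\rho\le C\eta q^{-7}.\tag{9}$$

### C. Removal of the pair

Fix this peak and let $t=t_\beta$. We have $\zeta_{\alpha+q}=\zeta_\beta=t$, so $\beta=\alpha+Mq$ for an integer $M\ge1$. Let
$$Y=\{i_1,\dots,i_M\},\qquad i_\mu=\alpha+\mu q .$$
Lowering the heights on $Y$ makes them coincide on $[\alpha,\beta+q]$ with
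$$\bar h_k=\lfloor kp/q+t-1/q\rfloor .$$
The result is in $X$. It has lost the defects $\alpha,\beta$ and kept all the others.

Let $g$ be obtained from $h$ by lowering $Y$ and all its periodic copies to the left. Let $W$ be the cost of raising $Y$ in $g$. By the periodic rule, lowering all copies changes the energy per period by $-W$. It suffices to show that $W>0$. We raise $i_1,\dots,i_M$ in this order.

*The cost in the periodic background.* Let $W_0$ be the cost of the same operation in $\bar h$. The flip at $i_\mu$ would have infinite radius, and zero cost, if all the sites $i_\mu-q,i_\mu-2q,\dots$ were raised. Hence, by (5) and (7),
$$W_0=-\sum_{\mu=1}^M\sum_{\mu'\ge\mu}D_{i_\mu,\,i_\mu-\mu'q}\ge c\,\psi_q-C\eta q^{-6}.\tag{10}$$

*Passing from $\bar h$ to $g$.* For $L=0,1,2,\dots$, clip $g_k$ to the interval with ends
$$\lfloor kp/q+t-1/q\pm(L-|k|/q^2)_+\rfloor .$$
Both ends define elements of $X$, because the added term varies by less than $1/q$ over distances less than $q$. So the clipped sequences lie in $X$. They differ from $\bar h$ at finitely many sites and tend to $g$, monotonically at each site.

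By (ii), we can thus pass from $\bar h$ to $g$ by flips and reversed flips within $X$, all outside $[\alpha,\beta+q]$. By (4), $W-W_0$ is the sum of the terms $D_{i_\mu k}$ over the upward flips, minus the same sum over the downward flips.

From site $l$ to site $l+q$, the difference $g-\bar h$ changes by the defect of $g$ at $l$. This has two consequences. First, a site $k$ at distance $r$ from $i_\mu$ is flipped at most $r/q$ times. Second, the upward flips at $k$ can be assigned to distinct adverse defects $l\equiv k\pmod q$ lying between $k$ and the peak.

*The remainders.* Throughout this passage the flip at $i_\mu$ has radius $a_\mu=q\min(\mu,M+1-\mu)$, and $r>a_\mu$. By (7), the terms $R$ with $r>\delta q^2$ add up to at most
$$C\eta q^{-3}\sum_\mu\ \sum_{r>\max(a_\mu,\delta q^2)}\left(r^{-3}+r^{-2}a_\mu^{-2}\right)\le C\eta q^{-6}.$$

*The main terms.* Apart from these remainders, downward flips increase $W$. Upward flips decrease it by at most
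$$C\sum_{\rm adverse}\sum_{k\ge1}k\left[z_2^{\rho+kq}+\chi(\rho+kq)^{-5}\right]\le Cz_2^{\rho_0}+C\chi q^{-2}\sum_{\rm adverse}\rho^{-3},$$
where $\rho_0$ is the least adverse distance. Each value of $\rho$ occurs at most twice. Splitting the last sum at $(\sum\rho^{-5})^{-1/4}$ gives $\sum\rho^{-3}\le C(\sum\rho^{-5})^{1/2}$. With (9), (10) and $\eta\le\chi$ we obtain
$$W\ge c\,(z_1^q+\chi q^{-5})-C(\eta\chi)^{1/2}q^{-11/2}-Cz_2^{\rho_0}.\tag{11}$$

Inequality (9) also gives $\rho_0\ge cq^{7/5}$ and $z_1^{\rho_0}\le C\eta$. The first bound makes (11) positive for all $q$ above a constant $q_0$ independent of $\eta$. For $q\le q_0$, the second shows that both negative terms tend to zero with $\eta$.

Thus $W>0$ for every $q$, which is a contradiction. All ground states are evenly spaced.

### D. The steps

Define
$$e(\omega,f)=\int_0^1d\theta\,(n^{\omega,\theta}_{1/2}-f)\int_0^1j_{1/2}\big(f+\tau(n^{\omega,\theta}-f)\big)\,d\tau .$$
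This function is continuous by (4). For rational $\omega$ it is the energy per cell of the evenly spaced pattern. We claim that, as a distribution on $0<\omega<1$,
$$\partial_\omega^2e=\sum_{p/q}w(p/q,f)\,\delta_{p/q},\qquad c\,q\psi_q\le w\le Cq(z_2^q+\chi q^{-5}),\tag{12}$$
and that $w=(1+O(\eta))\sum_kkqK_{kq}$ in (I).

Keep the pattern on $0<x<M$ and put $n_x=f$ elsewhere. Let $Me_M(\omega)$ be the energy of this sequence relative to $n\equiv f$, averaged over $\theta$. By (4), $e_M\to e$ uniformly.

Let $\omega$ be irrational. As $\theta$ runs through one period, each of $h_0,\dots,h_M$ jumps once, at $\theta\equiv-i\omega\pmod 1$. If $F_i$ is the corresponding jump of the energy, then
$$Me_M'(\omega)=\sum_iiF_i.\tag{13}$$
This expression is constant between fractions with denominators at most $M$. When $\omega$ increases through $p/q$, the order of the jumps within each residue class modulo $q$ changes from increasing to decreasing. Carry out this reversal by adjacent transpositions. Transposing $i<k$ adds some $D_{ik}$ to $F_i$ and subtracts the same number from $F_k$. So $e_M'$ jumps by
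$$-\frac1M\sum_{0\le i<k\le M,\ q\mid k-i}(k-i)D_{ik}.\tag{14}$$

A pair at distance $r$ occurs for fewer than $r$ fractions, and $|D_{ik}|\le Cr^{-3}$ by (4). The pairs with a member within $M^{3/4}$ of an end therefore contribute a measure of total variation $O(M^{-1/4}\ln M)$.

For the other pairs both radii are at least $\min(q,M^{3/4})\ge q^{3/4}$, as in (i). Their terms $R$ contribute $O(\eta q^{-9/2})$ to (14). This is less than half the lower bound $cq\psi_q$ supplied by the terms $P$ as $M\to\infty$. For large $q$ this holds because $\eta\le\chi$, and for bounded $q$ because $\eta$ is small.

The weights coming from these pairs are bounded by $Cq^{-4}$, which is summable over all fractions. Along a subsequence each weight converges, and dominated convergence proves the claim.

It follows that $e(\cdot,f)$ is strictly convex. Its unique minimizer $\omega(f)$ is continuous in $f$. The density of a ground state minimizes $e(\cdot,f)$ over the multiples of $1/N$ in $[0,1]$, which completes (a). Since $e\ge0$ and $e(0,0)=e(1,1)=0$, we have $\omega(0)=0$ and $\omega(1)=1$.

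It remains to convert slopes into fields. The energy depends on $n-f$ only, so
$$\partial_fe=-\bar\jmath,\qquad\bar\jmath=\int_0^1j_{1/2}(n^{\omega,\theta})\,d\theta .$$
Truncate the pattern to $|x|<M$ and differentiate $\bar\jmath$ as in (13). The result is $\sum_ii\,\xi^{(i)}_{1/2}$, where $\xi^{(i)}$ is the change of current when $h_i$ jumps.

For irrational $\omega$, this jump occurs when $h_k-h_i=\lceil(k-i)\omega\rceil$. On the whole line this is the same flip of infinite radius for every $i$. The terms of the sum are $O(\langle i\rangle^{-2})$, so it converges boundedly to the moment $Q$ of Lemma 2. Thus $\bar\jmath(\omega')-\bar\jmath(\omega)=\int_\omega^{\omega'}Q$. The one-sided slopes $\partial_\omega^\pm e$ therefore decrease with $f$ at a rate obeying the bounds on $Q$. In particular, $\omega(f)$ is nondecreasing.

For $0<\omega_1\le\omega_2<1$, the fields with $\omega(f)\in[\omega_1,\omega_2]$ form an interval $[f_1,f_2]$, determined by
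$$\partial_\omega^-e(\omega_1,f_1)=0=\partial_\omega^+e(\omega_2,f_2).$$
By (12),
$$f_2-f_1=\frac1{\bar Q}\sum_{p/q\in[\omega_1,\omega_2]}w(p/q,f_1),\tag{15}$$
where $\bar Q$ obeys the same bounds as $Q$. Taking $\omega_1=\omega_2$ proves (b) and (d).

### E. The incommensurate fields

Remove from $[0,1]$ the fields at which $\omega$ is a fraction with denominator at most $M$. At most $M^2$ intervals remain. By (15), their total length is at most $C\sum_{q>M}q^{-3}\le CM^{-2}$. By the Cauchy–Schwarz inequality, the square roots of their lengths have a bounded sum. So the dimension is at most $1/2$.

Conversely, let $\Omega_k$ be the set of irrationals in $(0,1)$ whose continued fraction has all partial quotients at most $k$. If $\omega_1<\omega_2$ lie in $\Omega_k$, some convergent $p/q$ of $\omega_1$ lies between them and has $q\le C_k(\omega_2-\omega_1)^{-1/2}$. Then (15) gives
$$f_2-f_1\ge c_k\chi(\omega_2-\omega_1)^2 .$$
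So $\omega(f)$ is Hölder continuous with exponent $1/2$ on the preimage of $\Omega_k$, and this preimage has dimension at least $\frac12\dim\Omega_k$. Jarník's theorem [13] states that $\dim\Omega_k\to1$ as $k\to\infty$. This proves (c) and completes the proof of the theorem. $\square$

## IV. Discussion

Part (d) proves the conclusion of [4] that every step has a positive width in the limit $\lambda_\perp\to0$. It also shows that one positive threshold on $\lambda_\perp$ serves for all the steps, and that no competing pattern or first order transition intervenes. The Proposition gives a negative answer, in the natural height variables, to the question of convexity raised there.

Regime (II) shows that screening is a singular perturbation. The proof also applies to the unscreened ladder with $\kappa\ge2$, where $b=0$, $V=0$ and $R=0$, and (8) is already contradictory. The widths then lie between two exponentials in $q$, and the covering in Section III E gives dimension zero. In particular no step disappears, although [3] describes the numerical staircase at large $J_y$ as losing its high order steps.

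Arbitrarily weak screening changes these widths to $q^{-4}$ and the dimension to $1/2$. It also fixes the law of vortex entry. The sum of $q^{-4}$ over $0<p/q\le\omega$ is of order $\omega^3$, so by (15) the density is of order $(f-f_c)^{1/3}$ just above the critical field $f_c$.

We have not estimated $\eta_0$. The theorem therefore makes no claim about a specific intermediate case, such as the isotropic ladder with $\lambda_\perp=1$ and $r_w=0.005$. Some restriction on the parameters is to be expected, since at small $J_y/J_x$ the unscreened ladder is found to have unpinned incommensurate states [2,3].

## Appendix A: the inductance matrix

**The entries.** We use the matrix of [4]. The wire radius enters only through the self-inductance of a link, $S=2\ln(2/r_w)-\frac32$, and $S\ge4.49$. Adding the Neumann integrals between parallel links gives, with constants rounded,
$$\Lambda_0=4S-3.74,\qquad m_1=S-2.72 .$$
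At $r_w=0.005$ these are the values $\Lambda_0=38.19$ and $m_1/\Lambda_0=0.203$ of [4].

For $r\ge2$, Stokes' theorem expresses $m_r$ as the integral of the inverse cubed distance over two cells:
$$m_r=\int_{-1}^1(1-|t|)\,k(r+t)\,dt,\qquad k(x)=\int_{-1}^1\frac{(1-|y|)\,dy}{(x^2+y^2)^{3/2}}=\frac{2e^{-\operatorname{arsinh}x}}{x^2}.$$
The function $k$ is decreasing and log-convex, with $k\le x^{-3}$, $k''\sim12x^{-5}$ and $k'''=O(x^{-6})$. Hence $m_r$ is log-convex for $r\ge2$, and $\sum_{r\ge2}m_r\le\frac12$. Its second differences are of order $r^{-5}$ and its third differences are $O(r^{-6})$.

Convexity of $k$ gives
$$m_3\ge k(3)>0.036,\qquad m_2\le\tfrac16[k(1)+4k(2)+k(3)]<0.223 .$$
Since $m_1>1.7$, we get $m_1m_3>m_2^2$. So the whole sequence is decreasing and log-convex. Also
$$4\sum_{r\ge1}m_r\le\Lambda_0\le9m_1 .$$
The Neumann series now shows that $\Lambda^{-1}$ has positive summable entries, and that
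$$\Lambda_0(\Lambda^{-1})_{xx}\le1+\tfrac14\sum_{\mu\ge2}2^{1-\mu}=\tfrac54 .$$

**Splitting a kernel.** Call an even convolution kernel $V$ *regular* if $|\nabla^\nu V_r|\le C\langle r\rangle^{-3-\nu}$ for $\nu=0,1,2$. For $L\ge2$, a smooth cutoff splits it as $V^{\rm near}+V^{\rm far}$. Both parts are dominated by $|V|$, the first is supported in $|r|\le L$, and
$$|\nabla^\nu V^{\rm far}|\le CL^{-3-\nu},\qquad\sum_r|V_r^{\rm far}|\le CL^{-2}.\tag{A1}$$

**The kernel $K_r$ in (I).** Write $\tilde\Lambda=\tilde\Lambda_0(1-\varrho)$, with $\varrho_0=0$. The kernel $\varrho$ is regular, is log-convex on $r\ge1$, and has total mass at most $2/3$.

*Upper bound.* In the power $\varrho^{*\mu}$, split each factor at $L=(r-2)/\mu$. The product of the near parts does not reach $r-1$. So (A1) gives
$$|\nabla^2\varrho^{*\mu}_r|\le C\mu^6(2/3)^\mu r^{-5},$$
a bound that is trivial if $L<2$. Summing over $\mu$ gives $|K_r|\le Cr^{-5}$. In particular $G$ is regular.

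*Positivity.* The Wiener–Hopf factorization [14] of a symmetric nonnegative kernel of mass less than one has the form
$$1-\varrho(z)=c_0(1-a(z))(1-a(1/z)),$$
where $c_0>0$ and $a(z)=\sum_{r\ge1}a_rz^r$ has $a_r\ge0$ and $a(1)<1$. Let $\sum_ru_rz^r=1/(1-a(z))$. Comparing coefficients gives
$$c_0a_r=\sum_{k\ge0}u_k\varrho_{r+k}\quad(r\ge1),\qquad c_0\tilde\Lambda_0G_r=\sum_{k\ge0}u_ku_{r+k}\quad(r\ge0).$$
Sums of log-convex sequences are log-convex, so $a_r$ is log-convex. Then so is $u_r$, by a theorem of de Bruijn and Erdős [15]. Indeed, $u_2u_0-u_1^2=a_2>0$, and one proceeds by induction from the identity
$$a_r(u_{r+1}u_{r-1}-u_r^2)=\sum_{k=1}^{r-1}(a_{r+1}a_k-a_ra_{k+1})(u_ru_{r-1-k}-u_{r-1}u_{r-k}).$$
Hence $G_r$ is positive and log-convex on $r\ge0$. Since it tends to zero, $K_r>0$ for all $r\ge1$.

*Lower bound.* The sequence $K$ is even and has zero sum over $\mathbb Z$. For $r\ge2$, the equation $\tilde\Lambda G=1$ therefore gives
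$$K_r=\sum_{k\ge1}(\varrho_{r-k}+\varrho_{r+k}-2\varrho_r)K_k .$$
The terms with $k<r$ are nonnegative, and the first is at least $cr^{-5}$. The terms with $k\ge r$ add up to at least $-Cr^{-7}$. So $K_r\ge cr^{-5}$ for large $r$. Positivity and continuity in $(\varepsilon_h,\varepsilon_v)$, including at $(0,0)$, give the same bound for the remaining $r$.

**The matrix $T$ in (II).** Its row sums $\varsigma$ and the moduli $t_\pm$ of its off-diagonal entries lie in $[c,C]$. For $x\le y$ we have $(T^{-1})_{xy}=\varphi^-_x\varphi^+_y$, where $\varphi^\pm$ are the positive solutions of $T\varphi=0$ that decay at $\pm\infty$. They are monotone by the maximum principle, and the diagonal of $T^{-1}$ lies in $[c,C]$. Row $y$ gives
$$\frac{\varphi_y^+}{\varphi_{y-1}^+}=\frac{t_-}{t_-+\varsigma+t_+(1-\varphi_{y+1}^+/\varphi_y^+)}\in[z_1,z_2]$$
for constants $0<z_1<z_2<1$, and similarly for $\varphi^-$. So $T^{-1}$ decays exponentially. For $r=k-i\ge2$ we also get
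$$-\langle d_i,T^{-1}d_k\rangle=(\varphi^-_{i+1/2}-\varphi^-_{i-1/2})(\varphi^+_{k-1/2}-\varphi^+_{k+1/2})\in[cz_1^r,Cz_2^r].\tag{A2}$$

## Appendix B: the interaction of two flips

**Proof of Lemma 3.** We have
$$D_{ik}=\int_0^1\!\!\int_0^1\langle d_k,\Gamma(n+\tau d_i+\tau'd_k)\,d_i\rangle\,d\tau\,d\tau'.$$
After extracting a factor $\eta^\mu$, the term of order $\mu\ge1$ in (3) is a product $U_0VU_1\cdots VU_m$, with $m=\mu$ or $\mu+1$. Here $V$ stands for a regular kernel, and each $U$ is $1$, $-B/\eta$ or $T^{-1}$. The matrices $U$ are symmetric and transform covariantly under reflection of $n$. By (4), they satisfy
$$|U_{xy}|\le Ce^{-c|x-y|},\qquad|\partial U_{xy}/\partial n_w|\le Ce^{-c|x-y|}\langle x-w\rangle^{-3}.$$

We claim that such a product contributes at most
$$C^m\,r^{-3}(r^{-1}+a^{-2})(r^{-1}+a'^{-2}).\tag{B1}$$
Powers of $m$ are absorbed in $C^m$, so we may assume that $L=r/(10m)\ge2$. Cut off each $U$ at range $L$, with a total error $O(C^mr^{-6})$, and split each $V$ at $L$.

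The term with only near factors vanishes, because it cannot connect $i$ to $k$. By (A1), the terms with two or more far factors are $O(C^mr^{-5})$.

A term with exactly one far factor has the form $\langle\mathcal A_k,V^{\rm far}\mathcal A_i\rangle$, where $\mathcal A_i$ is a product of factors $U$ and $V^{\rm near}$ applied to $d_i$. The convolution bound used for (4) gives
$$|\mathcal A_i(x)|\le C^m\langle x-i\rangle^{-3},\qquad\|\partial\mathcal A_i/\partial n_w\|_1\le C^m\langle w-i\rangle^{-3}.\tag{B2}$$
We may thus set $\tau'=0$ in $\mathcal A_i$ and $\tau=0$ in $\mathcal A_k$, with an error $O(C^mr^{-6})$. The two integrations then separate.

In $\int\mathcal A_i\,d\tau$, set $n$ to zero in all cells at distance at least $\max(1,a-1)$ from $i$. By (B2), this changes the vector by $O(C^ma^{-2})$ in $\ell^1$. The flip now has infinite radius, so reflection sends $\mathcal A_i(\tau)$ to $-\mathcal A_i(1-\tau)$, and the integral is odd about $i$. Consequently
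$$\int_0^1\mathcal A_i\,d\tau=\sum_lv_ld_l+O_{\ell^1}(C^ma^{-2}),\qquad\sum_l|v_l|\le C^m.\tag{B3}$$
The same holds at $k$, with coefficients $v'_l$. Each $d_l$ takes one difference of $V^{\rm far}$, so (A1) yields (B1).

In (I), the term $\mu=0$ of $D_{ik}$ is $-K_r$. Summing (B1) over $\mu\ge1$ proves the lemma.

In (II), the term $\mu=0$ is given by (A2). The terms with $\mu\ge2$ add up to $O(\eta^2r^{-5})$, plus a remainder obeying (6).

The term $\mu=1$ contains a single factor $V$. The coefficients $v_l$ in (B3) decay exponentially in $|l-i|$. Since $|\Gamma-T^{-1}|_{xy}\le C\eta\langle x-y\rangle^{-3}$, their sum is $Q+O(\eta)+O(e^{-cr})$, with $Q$ as in Lemma 2. Up to $O(\eta r^{-6})$ and a remainder obeying (6), this term is
$$-\sum_{l,l'}v_lv'_{l'}(\nabla^2V)_{l-l'}=-QQ'(\nabla^2V)_r+O(\eta^2r^{-5}+\eta r^{-6}),$$
where $V$ is again the matrix in (3). Here $Q,Q'\in[c,C]$, and $(\nabla^2V)_r$ is positive and of order $\eta r^{-5}$ for $r\ge3$. The error $O(\eta r^{-6})$ is absorbed by this term for large $r$, and by $z_1^r$ for bounded $r$. This proves (5) and (6). $\square$

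**Proof of the Proposition.** For a finite cluster $n$ of vortices in the empty ladder, let $\mathcal M(n)=\sum_x[j_x(n)-j_x(0)]$. Take a flip that changes $\mathcal M$ by $\delta\mathcal M$, and place two copies of the cluster at distance $r$.

In the expansion above, only the terms with one far factor are of order $r^{-3}$. Each of them equals $G_r$ times the product of the sums of the entries of $\int\mathcal A_i$ and $\int\mathcal A_k$, up to $O(r^{-4})$. The term of order $\mu$ is $O((C\eta)^\mu r^{-3})$, and $G_r\ge cr^{-3}$. Dominated convergence gives
$$\lim_{r\to\infty}\frac{D_{ik}}{G_r}=\Big(\int_0^1\langle1,(1+BG)^{-1}d_i\rangle\,d\tau\Big)^2=(\Lambda_{\rm eff}\,\delta\mathcal M)^2,$$
where $B$ refers to a single cluster. It remains to find a flip with $\delta\mathcal M\ne0$.

Sum (2) over $x$, after subtracting its value at $n=0$. The rung terms cancel. Now use
$$\sigma(z)=z+\tfrac{2\pi^2}3z^3+O(z^5),\qquad j(n)-j(0)=Gn+O_{\ell^1}(\eta)$$
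for clusters of at most three vortices. The third mixed difference of $\mathcal M$ with respect to the occupations of distinct cells $y_1,y_2,y_3$ is then
$$-\frac{8\pi^2\varepsilon_h^3}{\Lambda_{\rm eff}}\Big[\sum_xG_{x-y_1}G_{x-y_2}G_{x-y_3}+O(\eta^{2/3})\Big],$$
uniformly in the cells. The sum is at least $c$ for adjacent cells and tends to zero for distant ones. So $\mathcal M$ is not a function of the number of vortices alone. Clusters with the same number of vortices are connected by flips and reversed flips, so some flip changes $\mathcal M$. $\square$
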